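# A short proof that the mapping class group is generated by three involutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korkmaz proved that the mapping class group of a closed orientable surface of genus $g$ is generated by four involutions if $g\ge3$ and by three if $g\ge 8$. We give a short proof. A normalizer argument shows that four explicit involutions generate, and one commutator identity shows that the fourth is redundant when $g\ge5$. A brief supplement shows that the same triple generates when $g=4$, which gives the optimal range.

## 1. Introduction

Let $M=\operatorname{Mod}(\Sigma_g)$ be the group of isotopy classes of orientation-preserving diffeomorphisms of a closed connected oriented surface of genus $g\ge3$.

**Previous results.** Brendle and Farb [2] showed that $M$ is generated by six involutions. Kassabov [6] showed that four suffice for $g\ge7$. Korkmaz [7] proved that four suffice for $g\ge3$ and three for $g\ge8$. Yıldız [11] lowered the last bound to $g\ge6$. Guo and Sun [4] recently proved that three involutions do not suffice for $g=3$. They also report that Guo has obtained three for $g=4,5$ in a companion paper, which I have not seen.

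We prove the following theorem, which contains Korkmaz's. The half-turns $\rho_k$ and the Dehn twists $A_0,B_0,C_0$ are defined in Section 2.

**Theorem.** *Put $h=B_0C_0A_0$, and consider the involutions*
$$\sigma_k=h\rho_kh^{-1},\qquad \tau=C_0\rho_0C_0^{-1}.$$

1. *If $1\le k\le g-2$, then $\rho_0,\rho_1,\sigma_k,\tau$ generate $M$. In particular, four involutions generate $M$ for every $g\ge3$.*
2. *If $g\ge4$, then the three involutions $\rho_0,\rho_1,\sigma_2$ generate $M$.*

**What is new.** The numbers of generators are known, as described above. The contribution is the proof, together with one formula for a generating triple in all genera $g\ge4$.

The proofs in [7] and [11] have two computational stages, and we remove both.

* The first stage is [7, Theorem 5], on which [11] also depends. It says that a rotation and three quotients of Dehn twists generate $M$. It is proved by using explicit words in twists to move pairs of curves into a lantern configuration. We never have to produce a Dehn twist from our generators. We observe that one twist *normalizes* our subgroup, and since $M$ is perfect, this twist can be adjoined at no cost.
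* The second stage extracts those three quotients from the involutions, through a sequence of eight or nine auxiliary products of twists. We need only one quotient, and it is a single commutator.

The same argument gives the four-involution statement, which has a separate derivation in [7]. Korkmaz's and Yıldız's theorems are fully proved by the end of Section 4. Section 5 is needed only for $g=4$.

**Credit.** The idea of using two half-turns and a third half-turn multiplied by six twists is Korkmaz's [7], building on [2, 6]. Perfectness is a familiar tool for proving *normal* generation; see [8, 9]. The model of the surface with a rotation of order $g+1$ is standard; see for example [1].

## 2. The curves and the standard facts

Put $n=g+1$, and read all indices modulo $n$. Join the poles of the unit sphere in $\mathbb R^3$ by the $n$ meridians of longitudes $(2i+1)\pi/n$. Let $\Sigma_g$ be the boundary of a thin symmetric regular neighbourhood of this graph. It consists of two spheres joined by $n$ tubes.

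* The equatorial plane meets $\Sigma_g$ in $n$ circles. Let $c_i$ be the one around the tube at longitude $(2i+1)\pi/n$. These circles cut $\Sigma_g$ into an upper and a lower half, each a sphere with $n$ holes.
* The unit sphere meets $\Sigma_g$ in $n$ circles, one around each gap between adjacent tubes. Let $b_i$ be the one that crosses $c_{i-1}$ and $c_i$.
* A thin regular neighbourhood of $c_{i-1}\cup b_i\cup c_i$ has two boundary curves. Let $a_i$ be the one in the upper half and $a_i'$ the one in the lower half.

Thus, in the upper half, $b_i$ is an arc from the hole $c_{i-1}$ to the hole $c_i$, and $a_i$ encircles these two holes and this arc. The lower half is the mirror image. The intersections are therefore as follows.

> **(I)** The curve $b_i$ meets each of $c_{i-1},\,c_i,\,a_{i\pm1},\,a'_{i\pm1}$ exactly once. The only other pairs that meet are $(a_i,a_{i+1})$ and $(a_i',a_{i+1}')$.

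Let $\rho_k$ be the half-turn about the equatorial diameter through longitude $k\pi/n$. It exchanges the two halves, and acts on the curves by
$$\rho_k:\qquad b_i\leftrightarrow b_{k-i},\qquad c_i\leftrightarrow c_{k-1-i},\qquad a_i\leftrightarrow a'_{k-i}.$$
By (I) the $b_i$ are pairwise non-isotopic, so $\rho_k$ has order exactly two in $M$. The rotation $R=\rho_1\rho_0$ raises the index of every curve by one, and $\rho_k=R^k\rho_0$.

Capital letters $A_i,A_i',B_i,C_i$ denote the right Dehn twists about these curves. Maps are composed from right to left, and $[x,y]=xyx^{-1}y^{-1}$. We use three textbook facts.

**Twist relations** [3, Chapter 3]. Conjugation by $f\in M$ takes the twist about a curve $c$ to the twist about $f(c)$. Twists about disjoint curves commute. Twists $X,Y$ about curves that meet once satisfy the braid relation
$$XYX=YXY,\qquad\text{equivalently}\qquad XYX^{-1}=Y^{-1}XY.$$

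**Humphries' generators** [5], [3, Theorem 4.14]. Let $\gamma_1,\dots,\gamma_{2g}$ be a chain, meaning that consecutive curves meet once and the others are disjoint. Then $M$ is generated by the twists about these curves and about the boundary curves of a regular neighbourhood of $\gamma_1\cup\gamma_2\cup\gamma_3$. (One boundary curve suffices.) Applying this to the chain $c_{-1},b_0,c_0,b_1,\dots,c_{g-2},b_{g-1}$ gives
$$M=\langle A_0,\ A_0',\ B_i,\ C_i\ :\ i\in\mathbb Z/n\rangle. \tag{1}$$

**Perfectness** [10], [3, Theorem 5.2]. For $g\ge3$, the group $M$ has no nontrivial abelian quotient. We recall the reason. Twists about nonseparating curves generate $M$ and are all conjugate, so their common image $t$ generates the abelianization. A lantern relation on seven nonseparating curves gives $t^4=t^3$.

Finally, the action of $\rho_k$ on the curves gives
$$\tau\rho_0=C_0C_{-1}^{-1},\qquad F_k:=\sigma_k\rho_k=(B_0C_0A_0)(B_kC_{k-1}A_k')^{-1}. \tag{2}$$

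## 3. Four involutions

We prove part 1. Let $1\le k\le g-2$, so that $k\not\equiv0,-1,-2 \pmod n$. Put
$$G=\langle\rho_0,\rho_1,\sigma_k,\tau\rangle=\langle\rho_0,\ \rho_1,\ F_k,\ C_0C_{-1}^{-1}\rangle .$$

**Step 1: the twist $T=C_{-2}$ normalizes $G$.** Conjugating $C_0C_{-1}^{-1}$ by powers of $R$ and multiplying, we see that $G$ contains every $C_iC_j^{-1}$. If $\rho$ is $\rho_0$ or $\rho_1$, then $\rho T\rho=C_j$ for some $j$, so
$$T^{\pm1}\rho\, T^{\mp1}=(TC_j^{-1})^{\pm1}\rho\in G.$$
Moreover, $T$ commutes with $F_k$ and with $C_0C_{-1}^{-1}$, because $c_{-2}$ meets only $b_{-2}$ and $b_{-1}$.

**Step 2: the group $H=\langle G,T\rangle$ is $M$.** Since $H$ contains $R$ and $T$, it contains every $C_i$.

Of the six twists in $F_k$, only the leftmost one, $B_0$, fails to commute with $C_{-1}$. Hence
$$F_kC_{-1}F_k^{-1}=B_0C_{-1}B_0^{-1}=C_{-1}^{-1}B_0C_{-1}.$$
So $H$ contains $B_0$, and therefore every $B_i$.

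By (2), $H$ now contains $U=A_0(A_k')^{-1}$. The curve $b_{-1}$ meets $a_0$ once and misses $a_k'$, so
$$UB_{-1}U^{-1}=A_0B_{-1}A_0^{-1}=B_{-1}^{-1}A_0B_{-1}.$$
Thus $H$ contains $A_0$ and $A_0'=\rho_0A_0\rho_0$. By (1), $H=M$.

By the two steps, $G$ is normal in $M$, and $M/G$ is cyclic, generated by the image of $T$. Since $M$ is perfect, $G=M$. $\qquad\blacksquare$

## 4. Three involutions

We prove part 2 for $g\ge5$. By part 1 with $k=2$, it suffices to show that $\tau\rho_0=C_0C_{-1}^{-1}$ lies in $\langle\rho_0,\rho_1,\sigma_2\rangle$. This group contains
$$
\begin{aligned}
F&=F_2&&=B_0C_0\cdot A_0(B_2C_1A_2')^{-1},\\
F'&=\rho_0F\rho_0&&=B_0C_{-1}\cdot A_0'(B_{-2}C_{-2}A_{-2})^{-1}.
\end{aligned}
$$
Since $n\ge6$, no two of the indices $-2,0,2$ are equal or adjacent modulo $n$. So by (I), curves from different sets in the list
$$\{c_{-1},b_0,c_0\},\qquad\{a_0,\,b_2,\,c_1,\,a_2'\},\qquad\{a_0',\,b_{-2},\,c_{-2},\,a_{-2}\}$$
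are disjoint. The factors after the dots therefore cancel in the commutator $[F,F']$. Using $C_0C_{-1}=C_{-1}C_0$ and two braid relations, we get
$$
\begin{aligned}
[F,F']=[B_0C_0,\,B_0C_{-1}]
&=(B_0C_0B_0)\,C_0^{-1}\cdot C_{-1}\,(B_0C_{-1}B_0)^{-1}\\
&=C_0B_0\cdot B_0^{-1}C_{-1}^{-1}\\
&=C_0C_{-1}^{-1},
\end{aligned}
$$
as required. $\qquad\blacksquare$

This completes the proof of Korkmaz's theorem, with $g\ge5$ in place of $g\ge8$.

## 5. Supplement: genus four

Let $g=4$, so $n=5$. Keep $F$ and $F'$ as above, and put $x=B_0C_0$ and $y=B_0C_{-1}$. The last computation still gives
$$[x,y]=C_0C_{-1}^{-1}=y^{-1}x,\qquad\text{and hence}\qquad xyx=yxy.$$
Again it suffices to show that $[x,y]\in\langle\rho_0,\rho_1,\sigma_2\rangle$. The difference is that $b_2$ now meets $a_{-2}=a_3$, and $b_{-2}=b_3$ meets $a_2'$. We correct $F$ before taking the commutator.

Let $K_1,\dots,K_4$ be the groups generated by the twists about the curves in the sets
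$$\{c_{-1},b_0,c_0\},\qquad\{a_0,a_0'\},\qquad\{c_1,b_2,a_3\},\qquad\{c_3,b_3,a_2'\},$$
respectively. By (I), these four groups commute with one another, and $K_2$ is abelian. Conjugation by $\rho_0$ preserves $K_1$ and $K_2$, exchanges $K_3$ and $K_4$, and exchanges $x$ and $y$.

Write $(k_1,k_2,k_3,k_4)$ for a product $k_1k_2k_3k_4$ with $k_j\in K_j$, and write $*$ for an entry whose value is irrelevant. Such products multiply entry by entry. With $u=B_2C_1$ and $v=A_3$, we have
$$F=(x,*,u^{-1},*),\qquad F'=(y,*,v^{-1},*).$$
The twist relations give $uB_2u^{-1}=C_1$ and
$$uvu=B_2A_3\,(C_1B_2C_1)=(B_2A_3B_2)\,C_1B_2=A_3B_2A_3C_1B_2=vuv\,B_2 .$$
Therefore
$$W:=(F'FF')(FF'F)^{-1}=\bigl(1,*,(vuv)^{-1}uvu,*\bigr)=(1,*,B_2,*),$$
and so
$$E:=F\cdot W\cdot F^{-1}WF=(x,*,u^{-1}B_2C_1,*)=(x,*,1,*).$$
It follows that $\rho_0E\rho_0=(y,*,*,1)$. Since $K_2$ is abelian,
$$[E,\rho_0E\rho_0]=[x,y].$$
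The left side lies in $\langle\rho_0,\rho_1,\sigma_2\rangle$, which proves part 2 for $g=4$. $\qquad\blacksquare$

**Sharpness.** Two involutions generate a solvable group, so they cannot generate the nontrivial perfect group $M$. By [4], three involutions cannot generate $M$ when $g=3$. The theorem therefore gives a generating set of involutions of the least possible size in every genus $g\ge3$.
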